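\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\num}{\medskip\refstepcounter{subsection}\noindent\textbf{(\thesubsection)}\ }
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title{Effective Nash Problem for Surface Singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp bound for the order of truncation that separates the Nash families of arcs of a normal complex surface singularity. We find the exact order for rational double points; for $\mathbf{E}_8$ it is $26$. We also obtain explicit bounds for terminal valuations in every dimension.
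\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In \cite{Nash}, J. Nash studied the arcs through a singular point $O$ of a complex variety $X$ by truncating them. Let $Z_m$ be the Zariski closure of the set of $m$-jets of arcs through $O$. The number of irreducible components of $Z_m$ is non-decreasing and eventually constant. If $(X,O)$ is a normal surface singularity, each exceptional curve $E_1,\dots,E_r$ of the minimal resolution $\pi:Y\to X$ gives an irreducible set $N_i$, formed by the arcs whose lifting meets $E_i$. These sets contain all the arcs through $O$. The Nash map is bijective precisely when $Z_m$ has $r$ components for some $m$.

Pe Pereira \cite{Pe} proved bijectivity for quotient surface singularities, and Fern\'andez de Bobadilla and Pe Pereira \cite{BP} proved it for all surfaces. It fails in every higher dimension \cite{IK,dF,JK}, but de Fernex and Docampo \cite{dFD} showed that each exceptional divisor of a minimal model over $X$ gives a component of the space of arcs through $\Sing X$. Rational double points were recently settled in every characteristic \cite{dFW2}.

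The general theorems of \cite{BP,dFD} do not say how large $m$ has to be. We call the least $m$ for which $Z_m$ has $r$ components the \emph{Nash level} $\ell(X)$. Truncations were analysed by direct computation for $\mathbf{E}_6$ in \cite{PS}, and the jet schemes of rational double points were described in \cite{Mou}. In general, de Fernex and Wang \cite[Theorem 4.1]{dFW1} match families of arcs with families of jets from an order that depends on the Nash level, whose existence they obtain by passing to the limit. We bound it. Below, $\Jac_X$ is the Jacobian ideal and $\lct$ is the log canonical threshold.

\begin{theo}\label{theo:surf}
Let $(X,O)$ be a normal surface singularity with minimal resolution $Y$, and put $h=2/\lct(Y;\Jac_X\cdot\calO_Y)$. For every $m\geq\max\{1,h-2\}$, the set $Z_m$ has exactly $r$ irreducible components, the closures of the truncations of $N_1,\dots,N_r$.
\end{theo}

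For a rational double point, $h$ is the Coxeter number. The bound is attained by $\mathbf{A}_r$ for every $r\geq2$. For the singularities of \cite{Pe} we find the optimal bound for each shape of the resolution graph.

\begin{theo}\label{theo:quot}
Let $(X,O)$ be a quotient surface singularity. Its resolution graph, without weights, is a Dynkin diagram, and $\ell(X)$ is at most
\[
\begin{array}{c|c|c|c|c}
\mathbf{A}_r&\mathbf{D}_r&\mathbf{E}_6&\mathbf{E}_7&\mathbf{E}_8\\ \hline
r-1&2r-5&9&14&26
\end{array}
\]
according to the diagram. Equality holds for every rational double point.
\end{theo}

The method works in any dimension. In the next statement $Z_m$ and the jets are based at $\Sing X$. The ideal $H$ is defined in (\ref{sec:H}); it contains $\Jac_X$ if $X$ is Cohen--Macaulay.

\begin{theo}\label{theo:dim}
Let $Y\to X$ be a minimal model over an affine variety, with $K_Y$ Cartier, and put $h=2/\lct(Y;H\cdot\calO_Y)$. For $m\geq h-1$, the exceptional prime divisors of $Y$ give distinct irreducible components of $Z_m$, and each of these lies in a unique component of the space of $m$-jets. The latter components are distinct if $m>h-1$.

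If $K_Y$ is not Cartier, the same holds with the larger explicit value of $h$ given in Proposition \ref{prop:index}.
\end{theo}

The Cartier case includes all quotients $\CC^n/G$ with $G\subset SL(n,\CC)$ finite. In the non-Cartier case our bound is exponential, and we do not know whether the first one remains valid. Characteristic zero is essential to the proof.

The strategy is as follows. An inclusion between truncated families gives a family of parametrized curves which satisfies the equations of $X$ only modulo a power of the variable $t$. This is an approximate version of the wedges of Lejeune-Jalabert \cite{LJ}; truncated wedges also appear in \cite{PS}. We view it as a map from a non-archimedean disc, and Newton's method turns it into a true map to $X$ outside some small holes. As in \cite{dFD}, we then compare a Jacobian with the nef divisor $K_Y$. The new difficulty is that the Jacobian may have poles in the holes. We show that the log canonical threshold makes their contribution negligible. We do not use the results of \cite{Pe,BP,dFD} or the curve selection lemma for arc spaces \cite{Reg}. For the lower bounds we construct approximate wedges with one return, in the terminology of \cite{Pe}, at which the curve passes through a Milnor fibre of the singularity.

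%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $X\subset\CC^N$ be an irreducible affine variety of dimension $n$. Let $I$ be its ideal and $f=(f_1,f_2,\dots)$ a finite system of generators. Fix a closed set $S\subset\Sing X$. We write $X_\infty^S$ and $X_m^S$ for the arcs and $m$-jets based on $S$, and $j_m$ for truncation modulo $t^{m+1}$. We put $Z_m=\overline{j_m(X_\infty^S)}$.

\num\label{sec:H}\textbf{Newton's method.}
Let $H\subset\calO(X)$ be the ideal of those $a$ such that multiplication by $a$ on $I/I^2$ factors through the differential $I/I^2\to\calO(X)^N$. Its formation commutes with localization and completion, and its zero set is $\Sing X$. This ideal and the next two lemmas are classical; see \cite{Elk} and \cite[5.4]{GR} for Newton's method in this form.

We represent $a\in H$ by a polynomial. By definition there are $u_1,\dots,u_N\in I$ with
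\begin{equation}\label{eq:split}
af_i-\sum_k u_k\,\partial f_i/\partial x_k\in I^2\quad\text{for all }i.
\end{equation}

\begin{lem}\label{lem:newton}
Let $A$ be a $\CC$-algebra, complete and separated for a principal ideal $\nn$. Let $p\in A^N$ be such that $a(p)$ is not a zero divisor and $I(p)\subset a(p)^2\nn$. Then the iterates of $p$ under $x\mapsto x-u(x)/a(x)$ converge to a point of $X(A)$ congruent to $p$ modulo $a(p)\nn$.
\end{lem}
\begin{proof}
The first iterate $p'$ is congruent to $p$ modulo $a(p)\nn$, so $a(p')\in a(p)(1+\nn)$. By Taylor's formula and \eqref{eq:split}, $I(p')\subset a(p)^2\nn^2$. Now repeat with $\nn^2$.
\end{proof}

\begin{lem}\label{lem:jac}
At a Cohen--Macaulay point of $X$ we have $\Jac_X\subset H$.
\end{lem}
\begin{proof}
Pass to the completion $R=P/I$, with $P=\CC[[x_1,\dots,x_N]]$ and general linear coordinates. Let $\Delta=\det(\partial f_i/\partial y_k)$ be a minor formed with $N-n$ equations and $N-n$ coordinates $y_k$. The ring $R$ is finite and free over the power series ring $A$ in the other coordinates. Choose an $A$-linear section $\sigma:R\to P$.

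Write $f_i(y)-f_i(y')=\sum_k c_{ik}(y,y')(y_k-y'_k)$, and let $\sum p_l\otimes q_l$ be the image of $\det(c_{ik})$ in $R\otimes_AR$. This element is killed by every $g\otimes1-1\otimes g$, and $\sum p_lq_l=\Delta$. Therefore
\[
g\longmapsto\sum_l q_l\big(g\,\sigma(p_l)-\sigma(gp_l)\big)
\]
is a derivation $P\to I/I^2$ which acts on $I$ as multiplication by $\Delta$.
\end{proof}

\num\label{sec:setting}\textbf{Minimal models and generic arcs.}
Let $\pi:Y\to X$ be a \emph{minimal model}: $\pi$ is projective and birational, $Y$ is terminal and $K_Y$ is $\pi$-nef. Then $\pi$ is an isomorphism over the smooth locus of $X$. By the relative base point free theorem \cite[3.24]{KM}, there is an integer $q>0$ such that $qK_Y$ is Cartier and generated by finitely many global sections $\eta_i$.

Let $E\subset Y$ be a prime divisor with $\pi(E)\subset S$. Let $N_E$ be the closure in $X_\infty^S$ of the images of the arcs of $Y$ based at a general point of $E$. It is irreducible. A \emph{generic arc} of $N_E$ is an arc $\gamma$, over some field, which maps to the generic point of $N_E$. Its lifting $\tilde\gamma$ is based at the generic point of $E$, and $\ord_tg(\gamma)=\ord_Eg$ for all $g\in\CC(X)^*$.

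We fix $0\neq a\in H$ and put $e=\ord_Ea\geq1$. In Sections \ref{sec:lift} and \ref{sec:trunc} we assume that $h>0$ and that
\begin{equation}\tag{$*$}\label{eq:star}
K_Y\text{ is Cartier and }\big(Y,\tfrac2h\divi(a)\big)\text{ is log canonical near }\pi^{-1}(S).
\end{equation}
In particular $h\geq2e$.

\begin{defn}
Let $\gamma$ be a generic arc of $N_E$ over an algebraically closed field $K$. An \emph{approximate wedge of precision} $M$ with special arc $\gamma$ is an element $\alpha\in K[[s,t]]^N$ such that
\[
\alpha(0,t)=\gamma,\qquad \alpha(s,0)\in S,\qquad f(\alpha)\equiv0\bmod t^M.
\]
Note that then $f(\alpha)\equiv0\bmod st^M$. If $f(\alpha)=0$ we call $\alpha$ a \emph{wedge}.
\end{defn}

\num\label{sec:disc}\textbf{The non-archimedean disc.}
Let $L$ be the completion of the field of Puiseux series in $s$ over $K$, with valuation $v(s)=1$. Elements of $K[[s,t]]$ are analytic functions on the Berkovich disc $\DD=\{v(t)>0\}$ over $L$. A subdisc $\{v(t-c)\geq\rho\}$ defines a point $\xi=(c,\rho)$ of $\DD$, with
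\[
v_\xi\Big(\sum c_i(t-c)^i\Big)=\min_i\,(v(c_i)+i\rho).
\]
These points form a tree, which we orient and parametrize by increasing $\rho$. We call $\xi$ \emph{rational} if $\rho$ is rational.

Let $F\neq0$ be an analytic function on a connected open subset of $\DD$. On compact segments, $v_\xi(F)$ is continuous and piecewise affine, with integer slopes and rational break points. We use the following facts (see \cite{BPR}).
\begin{itemize}
\item[(P1)] At a rational point, the incoming slope is the sum of the outgoing slopes.
\item[(P2)] The slope into an open disc on which $F$ is analytic is the number of zeros of $F$ in it. In particular it is non-negative.
\item[(P3)] If $F$ is analytic on an open annulus centred at $c$, then $v_{(c,\rho)}(F)$ is concave in $\rho$. It is affine if and only if $F$ has no zeros in the annulus. In that case $F=c'(t-c)^k(1+\epsilon)$, with $c'\in L^*$ and $v(\epsilon)>0$ on the annulus.
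\end{itemize}

We call a derivation $D$ of $L$ \emph{admissible} if it is $s\partial_s$, or a $\CC$-derivation of $K$ acting on coefficients. It does not decrease $v$. We extend it by $Dt=0$. Since $D+D(c)\partial_t$ kills $t-c$, at $\xi=(c,\rho)$ we have
\begin{equation}\label{eq:der}
v_\xi(\partial_tF)\geq v_\xi(F)-\rho,\qquad v_\xi\big((D+D(c)\partial_t)F\big)\geq v_\xi(F)
\end{equation}
for $F\in L(t)$. Hence $D$ extends by continuity to analytic functions, and \eqref{eq:der} holds for meromorphic functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting of approximate wedges.}\label{sec:lift}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{theo}\label{theo:lift}
Let $\alpha$ be an approximate wedge of precision $M\geq h$. There is a wedge $\beta\equiv\alpha\bmod st^{M-e}$ which lifts to a morphism $\Spec K[[s,t]]\to Y$ sending $\{t=0\}$ to $E$. In particular $\beta$, seen as an arc over $K((s))$, is a generic arc of $N_E$.
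\end{theo}

The proof takes up this section. In Part I we construct $\beta$ on part of $\DD$ and locate the first circle on which lifting could fail. In Part II we estimate a Jacobian on that circle. In Part III we conclude that there is no such circle.

\subsection*{Part I}

\num\label{sec:beta}
The Weierstrass polynomial of $a(\alpha)$ has degree $e$ in $t$. It vanishes at $t=0$ because $\alpha(s,0)\in S$. Let $\rho_1\in(0,\infty]$ be the least valuation of its roots. On the annulus $0<v(t)<\rho_1$ we have $v(a(\alpha))=e\,v(t)$. As $M\geq2e$, this annulus lies in the open set
\[
\{\xi\in\DD:\ 2v_\xi(a(\alpha))<1+Mv_\xi(t)\}.
\]
Let $\Omega$ be the connected component that contains it. Apply Lemma \ref{lem:newton} to the rings of power-bounded functions on affinoid subsets of $\Omega$, and to the valuation rings of its points. We get an analytic map $\beta$ from $\Omega$ to $X$ with
\begin{equation}\label{eq:close}
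v_\xi(\beta-\alpha)\geq1+Mv_\xi(t)-v_\xi(a(\alpha)),\qquad v_\xi(a(\beta))=v_\xi(a(\alpha)).
\end{equation}
Its image lies in the smooth open set $\{a\neq0\}$.

We describe $\beta$ near the outer boundary of $\DD$. Put $R_l=K[[t,s/t^l]]$; its elements converge on $0<v(t)<1/l$. The ring $\Lambda=\bigcup_lR_l[1/t]$ is local, with maximal ideal $s\Lambda$ and residue field $K((t))$. Indeed, an element with residue $F_0\neq0$ lies in $F_0\,(1+(s/t^l)R_l)$ for large $l$. In $R_e$ the series $a(\alpha)$ is $t^e$ times a unit, so the Newton iterates also converge in $R_e$, with $\nn=(s/t^e)$. Thus $\beta\in\Lambda^N$, with residue $\gamma$. Since $\gamma$ is generic, $\beta$ embeds $\CC(X)$ in $\Lambda$, and for each $g\in\CC(X)^*$
\begin{equation}\label{eq:outer}
g(\beta)\in g(\gamma)\,\big(1+(s/t^l)R_l\big)\quad\text{for large }l.
\end{equation}

In particular $g(\beta)$ is a non-zero meromorphic function on $\Omega$. So each $\xi=(c,\rho)\in\Omega$ gives a valuation $\nu_\xi(g)=v_\xi(g(\beta))$ of $\CC(X)$, trivial on $\CC$. Its centre on $X$ is $\gamma(0)\in S$.

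\num\label{sec:rho}
Choose a smooth affine open set $U\subset Y$ meeting $E$, with \'etale coordinates $T,w_1,\dots,w_{n-1}$ such that $E\cap U=\{T=0\}$. Write $T$ and a finite set of generators of $\calO(U)$ as quotients of non-zero elements of $\calO(X)$. Let $\calG$ consist of $a$ and of these numerators and denominators. Shrink $U$ by inverting $g/T^{\ord_Eg}$ for all $g\in\calG$. Now each $g\in\calG$ is a power of $T$ times a unit of $\calO(U)$, and $\calO(U)$ is generated by Laurent monomials in $\calG$.

Let $\rho_0\leq\rho_1$ be maximal such that no $g(\beta)$, for $g\in\calG$, vanishes on the annulus $0<v(t)<\rho_0$. By \eqref{eq:outer}, $\rho_0>0$.

Suppose that $\rho_0=\infty$. Then $a(\alpha)$ is $t^e$ times a unit of $K[[s,t]]$. Lemma \ref{lem:newton}, with $\nn=(st^{M-2e})$, shows that $\beta$ is a wedge congruent to $\alpha$ modulo $st^{M-e}$. By Weierstrass preparation, each $g(\beta)$ with $g\in\calG$ is $t^{\ord_Eg}$ times a unit. Hence $\beta$ lifts to $U$, and $T(\beta)$ is $t$ times a unit. This gives the theorem.

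From now on we assume $\rho_0<\infty$ and look for a contradiction. The point $\xi_0=(0,\rho_0)$ is rational and belongs to $\Omega$.

\subsection*{Part II}

\num
Fix admissible derivations $D_1=s\partial_s,D_2,\dots,D_{n-1}$. For a rational pluricanonical form $\eta=g\,(dz_1\wedge\dots\wedge dz_n)^k$ on $X$, put
\[
J(\eta)=g(\beta)\,\det\big(\partial_tz(\beta),D_1z(\beta),\dots,D_{n-1}z(\beta)\big)^k.
\]
By the chain rule this meromorphic function depends only on $\eta$. The functions $J(\eta_i)$ are analytic on $\Omega$, because the $\eta_i$ are regular on $\{a\neq0\}$. Define
\[
\varphi(\xi)=\frac1q\min_iv_\xi(J(\eta_i)).
\]
If $\eta$ generates $kK_Y$ at the centre of $\nu_\xi$, then $\varphi(\xi)=v_\xi(J(\eta))/k$.

The next lemma is a form of the usual comparison between norms of differentials and log discrepancies; compare \cite{MN,Tem}.

\begin{lem}\label{lem:disc}
Let $\tilde Y\to Y$ be a resolution, and let $\sum F_l$ be a simple normal crossing divisor containing its exceptional locus and the zeros of $a$. Let $A_l$ be the log discrepancy of $F_l$ over $Y$. For $\xi=(c,\rho)\in\Omega$,
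\[
\varphi(\xi)+\rho\geq\sum_lA_l\,\nu_\xi(F_l).
\]
Under \eqref{eq:star}, the right-hand side is at least $\frac2hv_\xi(a(\alpha))$.
\end{lem}
\begin{proof}
Near the centre of $\nu_\xi$ on $\tilde Y$, take coordinates $z_1,\dots,z_n$ which include equations of the $F_l$ through it. Put $A_l=1$ for the other coordinates. A local generator of $qK_Y$ is a unit times
\[
\prod_lz_l^{qA_l}\,\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Big)^q.
\]
Replacing each $D_i$ by $D_i+D_i(c)\partial_t$ does not change the determinant. By \eqref{eq:der}, the matrix of logarithmic derivatives then has one column of valuation at least $-\rho$, and the other columns have valuation at least $0$. This proves the inequality. The centre lies over $S$, so \eqref{eq:star} gives $A_l\geq\frac2h\ord_{F_l}a$ for the $F_l$ through it. The last claim follows by \eqref{eq:close}.
\end{proof}

\begin{prop}\label{prop:key}
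We have $\varphi(\xi_0)>0$.
\end{prop}
\begin{proof}
Suppose that $\varphi(\xi_0)\leq0$. Since $s\partial_s$ maps $\Lambda$ to $s\Lambda$, all the $J(\eta_i)$ lie in $s\Lambda$. So $\varphi(0,\rho)>0$ for small $\rho$. By (P3), $\varphi(0,\rho)$ is concave on $(0,\rho_0]$. Hence $\varphi$ has negative incoming slope at $\xi_0$.

Choose a rational number $\theta$ with $M\rho_0<2\theta<1+M\rho_0$, and put
\[
W=\{\xi:\ v_\xi(t)\geq\rho_0,\ v_\xi(a(\alpha))\leq\theta\}.
\]
We have $v_{\xi_0}(a(\alpha))=e\rho_0<\theta$. Thus $W$ is a closed disc from which finitely many smaller open discs, around the roots of $a(\alpha)$, have been removed. It lies in $\Omega$. We call the boundary points of the removed discs \emph{ends}; at an end, $v_\xi(a(\alpha))=\theta$. Let $\Gamma$ be the finite tree which joins $\xi_0$ to the ends. It has the following property.
\begin{itemize}
\item[(D)] If $\varphi$ has negative incoming slope at a rational point $\xi\in\Gamma$ which is not an end, then it has negative slope in some outgoing direction along $\Gamma$.
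\end{itemize}
Indeed, choose $i$ such that $q\varphi=v(J(\eta_i))$ just before $\xi$. By (P1), $v(J(\eta_i))$ has a negative outgoing slope. The outgoing directions which leave $\Gamma$ lead into discs contained in $W$, so by (P2) this direction is along $\Gamma$. Finally $q\varphi\leq v(J(\eta_i))$, with equality at $\xi$. This proves (D).

We now use \eqref{eq:star}. First, the slopes of $\varphi$ on $\Gamma$ are integers. To see this, cover $Y$ by finitely many affine open sets on each of which $K_Y$ has a generator $\omega$. The condition that $\nu_\xi$ be centred on one of them consists of finitely many inequalities $v_\xi(g(\beta))\geq0$. So $\Gamma$ is a finite union of segments on which $\varphi=v(J(\omega))$ for some $\omega$.

Put $\psi=\varphi+\rho$. Then $\psi(\xi_0)\leq\rho_0$, whereas at every end Lemma \ref{lem:disc} gives
\[
\psi\geq 2\theta/h>M\rho_0/h\geq\rho_0.
\]
Among the points of $\Gamma$ where $\psi$ is minimal, take one, $\xi$, with $\rho$ maximal. It is rational and it is not an end. The incoming slope of $\varphi$ at $\xi$ is negative: we saw this for $\xi=\xi_0$, and otherwise it follows from minimality. By (D) and integrality, $\varphi$ has slope at most $-1$ in some outgoing direction along $\Gamma$. In that direction $\psi$ does not increase, which contradicts the choice of $\xi$.
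\end{proof}

\subsection*{Part III}

\num
The residue field of $v_{\xi_0}$ is $K(\tau)$, where $\tau$ is the class of $t/s^{\rho_0}$. Let $g\in\calG$ and $k=\ord_Eg$. By (P3) and \eqref{eq:outer}, we have $g(\beta)=c_gt^k(1+\epsilon)$ with $v(\epsilon)>0$ on $0<v(t)<\rho_0$, where $c_g\in K^*$ is the leading coefficient of $g(\gamma)$. So $g(\beta)/s^{k\rho_0}$ has a residue $\bar g\in K(\tau)$, whose leading term at $\tau=\infty$ is $c_g\tau^k$. The same holds for Laurent monomials in $\calG$. It follows that:
\begin{itemize}
\item $\nu_{\xi_0}$ is centred on $U$, and the residue $\bar T$ of $T(\beta)/s^{\rho_0}$ has a simple pole at $\infty$;
\item taking residues gives a homomorphism $\chi:\calO(E\cap U)\to K(\tau)$, whose values are regular at $\infty$ and whose evaluation at $\infty$ is the point $\tilde\gamma(0)$.
\end{itemize}
We show that $\chi$ takes values in $K$. Put $\bar w=(\chi(w_1),\dots,\chi(w_{n-1}))$. The elements $w_k(\tilde\gamma(0))\in K$ are algebraically independent over $\CC$. Choose $\CC$-derivations $\partial_1,\dots,\partial_{n-1}$ of $K$ dual to them. The vectors $\partial_i\bar w$ form a basis of $K(\tau)^{n-1}$, since they give the identity matrix at $\infty$.

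The derivations $s^{\rho_0}\partial_t$, $\ s\partial_s+\rho_0t\partial_t$ and $\partial_i$ do not decrease $v_{\xi_0}$. On $K(\tau)$ they induce $\partial_\tau$, $0$ and $\partial_i$. Fix $i$, and let $D_2,\dots,D_{n-1}$ be the $\partial_k$ with $k\neq i$. In the determinant $J(dT\wedge dw_1\wedge\dots\wedge dw_{n-1})$, replace $\partial_t$ by $s^{\rho_0}\partial_t$, replace $s\partial_s$ by $s\partial_s+\rho_0t\partial_t$, and divide the row of $T$ by $s^{\rho_0}$. The determinant is unchanged, and all its entries now have non-negative valuation. The second column has residue $(\rho_0\bar T,0,\dots,0)$. So the residue of the determinant is
\[
\pm\rho_0\,\bar T\,\det\big(\partial_\tau\bar w,\ (\partial_k\bar w)_{k\neq i}\big).
\]
By Proposition \ref{prop:key} this is zero, for every $i$. Hence $\partial_\tau\bar w=0$, that is, $\bar w\in K^{n-1}$. Since $\CC(E)$ is algebraic over $\CC(w_1,\dots,w_{n-1})$, the image of $\chi$ lies in $K$.

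\num
Consequently, for $g\in\calG$, the residue $\bar g$ is a non-zero constant times $\bar T^{\ord_Eg}$. By \eqref{eq:close}, $\bar a$ is also the residue of $a(\alpha)/s^{e\rho_0}$, which is a polynomial of degree $e$ vanishing at $\tau=0$. So $\bar T$ is a constant times $\tau$, and every $\bar g$ is a monomial.

For $g=a$ this means that all roots of $a(\alpha)$ have valuation greater than $\rho_0$. Thus $\rho_1>\rho_0$. The functions $g(\beta)$, for $g\in\calG$, are then analytic on an annulus containing the circle $v(t)=\rho_0$, and they have no zeros on that circle. This contradicts the maximality of $\rho_0$, and Theorem \ref{theo:lift} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the bound for truncated arcs.}\label{sec:trunc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We keep the setting of (\ref{sec:setting}), and write $Df$ for the Jacobian matrix of $f$.

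\begin{lem}\label{lem:fibre}
Let $\gamma$ be a generic arc of $N_E$, and let $\gamma'$ be an arc of $X$ over the same field with $\gamma'\equiv\gamma\bmod t^{e+1}$. Then $\gamma'\in N_E$.
\end{lem}
\begin{proof}
We may assume that the field $K$ is algebraically closed. Put $p=\gamma+\lambda(\gamma'-\gamma)\in K[\lambda][[t]]^N$. Then $a(p)$ is $t^e$ times a unit. Modulo $t^{2e+2}$, the vector $f(p)$ is linear in $\lambda$ and vanishes at $\lambda=0,1$, so it is zero. Lemma \ref{lem:newton} gives a family of arcs in $X_\infty^S$, parametrized by the $\lambda$-line, which passes through $\gamma$ and $\gamma'$.

Its expansion at $\lambda=0$ is a wedge. Newton's method leaves a wedge unchanged, so Theorem \ref{theo:lift} shows that the generic member of the family lies in $N_E$. Hence every member does.
\end{proof}

\begin{theo}\label{theo:main}
Let $d\geq0$ be an integer such that all entries of $Df$ have order at least $d$ along every arc of $X_\infty^S$. If $m\geq\max\{d,\,h-1-d\}$, then $\overline{j_m(N_E)}$ is an irreducible component of $Z_m$. Different divisors $E$ give different components.
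\end{theo}
\begin{proof}
Let $\gamma$ be a generic arc of $N_E$, and let $\gamma'\in X_\infty^S$ be such that $j_m(\gamma')$ specializes to $j_m(\gamma)$. We prove that $\gamma'\in N_E$. This gives the first claim, because each generic point of $Z_m$ is the jet of an arc. It also gives the second: equal components would imply $N_E=N_{E'}$, and so $\ord_E=\ord_{E'}$.

We have $2m\geq h-1\geq2e-1$, so $m\geq e$. Put $M=m+1+d$; then $h\leq M\leq2m+1$. Since $X_m^S$ is of finite type, the specialization is realized by a morphism $\Spec K[[s]]\to X_m^S$, with $K$ algebraically closed and $\gamma$ defined over $K$. Add to this jet the terms of $\gamma$ of degree greater than $m$. We obtain $\alpha\in K[[s,t]]^N$ with $\alpha(0,t)=\gamma$ and, over some extension of $K((s))$,
\[
\gamma'=\alpha+t^{m+1}c(t).
\]
Taylor's formula at $\gamma'$ gives $f(\alpha)\equiv0\bmod t^M$. So $\alpha$ is an approximate wedge of precision $M$. Let $\beta$ be the wedge of Theorem \ref{theo:lift}. If $M>2e$, then $\beta\equiv\gamma'\bmod t^{e+1}$, and Lemma \ref{lem:fibre} finishes the proof.

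If $M=2e$, we raise the precision by one. In this case $d=2e-m-1<e$, so
\[
Df(\alpha)\equiv Df(\beta)\equiv t^dB\bmod t^{d+1}
\]
for a matrix $B$ over $K[[s]]$. The arc $\beta$ is a generic arc of $N_E$ both at $s=0$ and over $K((s))$. Hence $B$ has constant rank, and its cokernel is torsion free. Write $f(\alpha)\equiv st^Mk\bmod t^{M+1}$, with $k$ a vector over $K[[s]]$. The equation $f(\gamma')=0$ gives $sk+Bc(0)=0$. So $k=Bk'$ for some $k'\in K[[s]]^N$. Then $\alpha-st^{m+1}k'$ has precision $M+1$ and the same $m$-jet as $\alpha$, and the previous case applies to it.
\end{proof}

\begin{prop}\label{prop:jets}
If $m\geq h-1$, then $j_m(N_E)$ lies in a unique irreducible component $V_E$ of $X_m^S$. If $m>h-1$, different divisors give different components.
\end{prop}
\begin{proof}
Put $M=m+1\geq2e$. The $m$-jets of the chart $U$ of (\ref{sec:rho}) based on $E$ form an irreducible variety. If $\beta$ is the image in $X$ of such a jet, then $\beta+t^{M-e}\delta$ lies in $X_m^S$ if and only if $Df(\beta)\delta\equiv0\bmod t^e$. Over a dense open set of jets, the solutions $\delta$ modulo $t^e$ form a vector bundle. Let $V_E$ be the closure of its image in $X_m^S$. It is irreducible and contains $j_m(N_E)$.

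Let $V\subset X_m^S$ be an irreducible closed set containing $j_m(N_E)$. As in the last proof, its generic point is the $m$-jet of an approximate wedge of precision $M$. By Theorem \ref{theo:lift} this point lies in $V_E$. This proves uniqueness.

Suppose that $M>h$ and $V_E=V_{E'}$. Then $M-e>e$, so $a$ has order $e$ at the generic point of $V_E$. By symmetry $\ord_{E'}a=e$. Truncating to order $e$, we see that generic arcs of $N_E$ and $N_{E'}$, over a suitable common field, agree modulo $t^{e+1}$. By Lemma \ref{lem:fibre}, $N_E=N_{E'}$, so $E=E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dim} for $K_Y$ Cartier]
Take $S=\Sing X$. If $Y$ has an exceptional divisor, then $2/h\leq1$. Bertini's theorem, applied on a log resolution of $H\cdot\calO_Y$, shows that a general linear combination $a$ of generators of $H$ satisfies \eqref{eq:star}. Apply Theorem \ref{theo:main} with $d=0$, and Proposition \ref{prop:jets}.
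\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:surf}]
Isolated singularities are algebraic \cite{Art}. After a general linear projection we may assume that $X$ is an affine surface in $\CC^N$, where $N$ is the embedding dimension at $O$. Then $Df(O)=0$, so we can take $S=\{O\}$ and $d=1$. The minimal resolution of the normalization of $X$ is a smooth minimal model. As above, a general $a\in\Jac_X$ satisfies \eqref{eq:star}. By Lemma \ref{lem:jac} it lies in $H$ after multiplication by a function that does not vanish at $O$. Apply Theorem \ref{theo:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Nash level of quotient surface singularities.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We prove Theorem \ref{theo:quot}. Write each rational double point as $x^2=g(y,z)$, with the following data. We must show that $\ell=h-1-d$.
\[
\begin{array}{|c|c|c|c|c|}
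\hline
\text{Type}&g&h&d&\text{orders of }(x,y,z)\\ \hline
\mathbf{A}_r&y^2+z^{r+1}&r+1&1&(2,2,1)\ \text{ if }r\geq3\\
\mathbf{D}_r&zy^2+z^{r-1}&2r-2&2&(3,2,2)\\
\mathbf{E}_6&y^4+z^3&12&2&(4,2,3)\\
\mathbf{E}_7&y^3+yz^3&18&3&(6,4,3)\\
\mathbf{E}_8&y^3+z^5&30&3&(6,4,3)\\ \hline
\end{array}
\]

\num\textbf{Upper bound.}
Give $y$ and $z$ the weights for which $g$ has degree $1$. Their sum is $\frac12+\frac1h$, and this is the log canonical threshold of $g$ \cite[8.14]{Kol}. By the ramification formula for the double cover $X\to\CC^2$, the pair $(X,\frac2h\divi(x))$ is log canonical. Since $Y\to X$ is crepant, $a=x$ satisfies \eqref{eq:star}. The valuation given by the weights has log discrepancy $1/h$ and takes the value $1/2$ on $\Jac_X$, so $h$ is also the number in Theorem \ref{theo:surf}.

Along any arc through $O$, the functions $x$, $g_y$ and $g_z$ have order at least $d$. For $\mathbf{D}_r$ and $\mathbf{E}_6$ this holds because $g$ has multiplicity $3$. For $\mathbf{E}_7$ and $\mathbf{E}_8$, the order of $g$ cannot be $3$, so $\ord y\geq2$ and $\ord x\geq3$. Theorem \ref{theo:main} gives $\ell\leq h-1-d$, except for $\mathbf{A}_1$, where this is trivial.

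\num\textbf{Lower bound for $\mathbf{A}_r$ and $\mathbf{D}_r$.}\label{sec:AD}
The cases $\mathbf{A}_1$ and $\mathbf{A}_2$ are clear, since $Z_0$ is a point. In all other cases of the table there is a divisor $E$ over $X$ with the orders in the last column: take one lying above the toric divisor of the $(y,z)$-plane with proportional weights. The form $dy\wedge dz/x$ shows that its log discrepancy is $\ord y+\ord z-\ord x=1$. So $E$ is a curve of the minimal resolution.

Write $\ord_Ey=2j$ and put $m=h-2-d\geq j$. We show that \emph{the $m$-jet of any arc with these orders is a limit of $m$-jets of arcs through $O$ with $\ord y=j$}. The coefficient of $t^j$ in $y$ vanishes on $N_E$. So $\overline{j_m(N_E)}$ is not a component of $Z_m$, and $\ell>m$.

For $\mathbf{A}_r$, the equation $(x-y)(x+y)=z^{r+1}$ gives $x\equiv\pm y\bmod t^{r-1}$. For $s\neq0$, keep $z$ and put
\[
y_s=y\,(t-s)/t,\qquad x_s=\pm y_s\,(1+z^{r+1}/y_s^2)^{1/2}.
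\]
Then $x_s\equiv\pm y_s\bmod t^r$, so the $(r-2)$-jets converge to the given one.

For $\mathbf{D}_r$, write $z=\zeta^2$. Then $(x/\zeta,y,\zeta)$ is an arc of the previous kind on $\mathbf{A}_{2r-5}$. Deform it as above and multiply the first coordinate by $\zeta$. This gives convergence of the $(2r-6)$-jets.

\num\textbf{Lower bound for $\mathbf{E}_6$, $\mathbf{E}_7$ and $\mathbf{E}_8$.}
Put $Q=\tau+\mu$. Put $P=\tau$ for $\mathbf{E}_6$, and $P=\tau^2+\lambda$ otherwise. The polynomial $g(P,Q)+c$ is monic of degree $2d$ in $\tau$. It depends on $d$ parameters, namely $(\mu,c)$ or $(\lambda,\mu,c)$.

\begin{lem}\label{lem:square}
The set of parameters for which $g(P,Q)+c$ is a square is finite and non-empty.
\end{lem}
\begin{proof}
The constant term determines $c$, so we compare the other coefficients. For $\mathbf{E}_6$ the square root is $\tau^2+\tau/2+A$. The equations are $2A+\frac14=3\mu$ and $A=3\mu^2$, which have two solutions.

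In the other cases write the square root as $\tau^3+\tau^2/2+A\tau+B/2$. For $\mathbf{E}_7$ the equations are
\begin{gather*}
A+B=3\mu^2+\lambda,\qquad AB=3\lambda\mu^2,\\
2A+\tfrac14=3\lambda+3\mu,\qquad A^2+\tfrac B2=3\lambda^2+3\lambda\mu+\mu^3.
\end{gather*}
The first two give $\{A,B\}=\{3\mu^2,\lambda\}$. If $A=3\mu^2$, then $\lambda=2\mu^2-\mu+\frac1{12}$ and the last equation has degree $4$ in $\mu$. If $A=\lambda$, then $\lambda=\frac14-3\mu$ and it has degree $3$.

For $\mathbf{E}_8$ the equations are
\begin{gather*}
A+B=10\mu^2,\qquad AB=5\mu^4,\\
2A+\tfrac14=3\lambda+5\mu,\qquad A^2+\tfrac B2=3\lambda^2+10\mu^3.
\end{gather*}
The first two give $\{A,B\}=\{(5\pm2\sqrt5)\mu^2\}$ and the third gives $\lambda$. The last one then has degree $4$ in $\mu$.
\end{proof}

Each solution is a polynomial curve in the surface $x^2=g(y,z)+c$. We insert one of these curves into the given arc near $t=s$. Using the $\CC^*$-action on $X$ and a reparametrization, we may assume that the arc has $y=t^{2j}$ and $z=t^3V(t)$, with $V(0)=1$. Let $\kappa=2,2,4$ for $\mathbf{E}_6,\mathbf{E}_7,\mathbf{E}_8$ respectively, so that $h=2d(\kappa+1)$.

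Let $R$ be the ring of power series in $s$ and in the $d$ parameters, centred at $s=0$ and at one solution from Lemma \ref{lem:square}. With $\tau=(t-s)/s^\kappa$, put
\[
y=t^js^{j\kappa}P(\tau),\qquad z=t^2s^\kappa Q(\tau)V(t),\qquad G=t^{-2d}\big(g(y,z)+cst^{h-1}\big).
\]
These belong to $R[[t]]$. At $s=0$ we recover the given $y$ and $z$, and $G=t^{2d}(1+O(t))$. The substitution $t=s+s^\kappa\tau$ gives
\[
G=s^{2d\kappa}\big(g(P,Q)+c+O(s)\big),
\]
because $t/s$ and $V(t)$ become congruent to $1$ modulo $s$. So the Weierstrass polynomial of $G$ equals $s^{2d\kappa}G_1(\tau)$, where $G_1\in R[\tau]$ is monic of degree $2d$ and $G_1\equiv g(P,Q)+c\bmod s$.

The condition that $G_1$ be a square is given by $d$ equations, and $\dim R=d+1$. By Lemma \ref{lem:square}, their zero set meets $\{s=0\}$ exactly at the closed point. It therefore contains a formal curve $R\to\CC[[\sigma]]$ on which $s\neq0$. Along this curve $G$ is a square in $\CC[[\sigma,t]]$. We obtain $x\in\CC[[\sigma,t]]$ with
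\[
x^2=g(y,z)+cst^{h-1}.
\]
For the right sign of $x$, the value at $\sigma=0$ is the given arc. Over $\CC((\sigma))$ we have $\ord_ty=j$ and $\ord_tx=d$. Replacing $x$ by $x\,(1-cst^{h-1}/x^2)^{1/2}$ gives a true arc of $X$, and does not change $x$ modulo $t^{h-1-d}=t^{m+1}$. This proves the assertion of (\ref{sec:AD}).

\num\textbf{The remaining quotient singularities.}
We use a comparison of graphs which goes back to \cite{Ple,Bob} and is also used in \cite{Pe}. By \cite{Bri}, the exceptional curves of a quotient singularity $X$ are smooth and rational, its unweighted graph is a Dynkin diagram, and $X$ is the only normal surface singularity with its weighted graph.

Let $X'$ be the rational double point with the same diagram. On its minimal resolution, blow up $-E_i^2-2$ distinct general points of each curve $E_i'$. The strict transforms of the $E_i'$ form a negative definite configuration, and contracting it gives $X$. We obtain a map of germs $X\to X'$ which sends the generic arc of $N_{E_i}$ to that of $N_{E_i'}$. An inclusion between truncated families on $X$ thus gives one on $X'$ at the same order. Hence $\ell(X)\leq\ell(X')$, and Theorem \ref{theo:quot} is proved. \qed

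%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other terminal valuations.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Finally we drop \eqref{eq:star}. Write $Y$ as the blow-up of an ideal $\bb_0$, and choose $0\neq a\in H\cap\bb_0$. Take a log resolution $\tilde Y\to Y$ of $\divi(a)$ by blow-ups with centres over $\{a=0\}$. Then $\tilde Y$ is the blow-up of $X$ along an ideal $\bb_1$ whose zeros lie in $\{a=0\}$. Put $\bb=a\bb_1$. Its divisor on $\tilde Y$ has the same components $F_l$ as that of $a$. Let $b$ be its largest coefficient.

\begin{prop}\label{prop:index}
With these choices, the conclusions of Theorems \ref{theo:lift} and \ref{theo:main} and of Proposition \ref{prop:jets} hold for $h=2b(q+1)^b+1$.
\end{prop}
\begin{proof}
We have $h\geq2e$. Apart from this inequality, \eqref{eq:star} was needed only in the proof of Proposition \ref{prop:key}, after property (D). We replace that part.

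Suppose that $\varphi(\xi_0)\leq0$. The slopes of $\varphi$ lie in $\frac1q\ZZ$. By (D), there is a path in $\Gamma$ from $\xi_0$ to an end along which they are at most $-1/q$. Write $\nu_\rho$ for the valuations on this path. Since $Y$ is terminal, $A_l\geq1$, and Lemma \ref{lem:disc} gives
\begin{equation}\label{eq:path}
\sum_l\nu_\rho(F_l)\leq\rho-(\rho-\rho_0)/q.
\end{equation}
Hence $2\nu_\rho(a)\leq\nu_\rho(a\bb)\leq2b\rho$. At the end of the path $2\nu_\rho(a)>M\rho_0$, so the path contains the interval $[\rho_0,M\rho_0/(2b)]$.

On this interval $\nu_\rho(a\bb)\leq M\rho_0$. Let $g_i$ be polynomials divisible by $a$ which generate $\bb$. By \eqref{eq:close} we have $v(\beta-\alpha)>\nu_\rho(\bb)$, so $\nu_\rho(\bb)=\min_iv(g_i(\alpha))$. The $g_i(\alpha)$ are analytic on all of $\DD$, so this minimum is concave in $\rho$, with integer slopes. The slopes are at most $\ord_E\bb\leq b$, which is the slope near $\rho=0$. They are at least $1$, because the path leads towards a root of $a(\alpha)$. The interval is therefore a union of at most $b$ pieces on which $\nu_\rho(\bb)$ is affine.

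Let $[\rho',\rho'']$ be such a piece, and let $g=g_i$ attain the minimum at an interior point. By concavity it does so on the whole piece. Then $g(\alpha)$, and hence $a(\alpha)$, has no zeros on the corresponding open annulus, which thus lies in $W$. On this annulus $g(\beta)$ is invertible and $v(g_k(\beta)/g(\beta))\geq0$ for all $k$. The analytic functions of non-negative valuation on an open annulus form a local ring, and $\beta$ maps the coordinate ring $\calO(X)[\bb/g]$ of a chart of $\tilde Y$ into it. So the centre of $\nu_\rho$ on $\tilde Y$ is constant for $\rho'<\rho<\rho''$. Local equations of the $F_l$ at this centre pull back to analytic functions which divide $g(\beta)$. By (P3), each $\nu_\rho(F_l)$ is affine on the piece, with integer slope.

If one of these slopes is negative, then $\rho''-\rho'\leq\nu_{\rho'}(F_l)\leq\rho'$. If none is negative, one of them is positive, since $\nu_\rho(\bb)$ increases. Then \eqref{eq:path} gives $\rho''-\rho'\leq\rho''-(\rho''-\rho')/q$. In both cases $\rho''\leq(q+1)\rho'$. It follows that $M/(2b)\leq(q+1)^b$, which contradicts $M\geq h$.
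\end{proof}

Taking $S=\Sing X$ and $d=0$ completes the proof of Theorem \ref{theo:dim}.

\begin{thebibliography}{99}

\bibitem{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. 605 (2013).

\bibitem{Bri} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. 4 (1968).

\bibitem{dF} T. de Fernex, \emph{Three-dimensional counter-examples to the Nash problem}, Compos. Math. 149 (2013).

\bibitem{dFD} T. de Fernex, R. Docampo, \emph{Terminal valuations and the Nash problem}, Invent. Math. 203 (2016).

\bibitem{dFW1} T. de Fernex, S.-H. Wang, \emph{Families of jets of arc type and higher (co)dimensional Du Val singularities}, C. R. Math. 362 (2024).

\bibitem{dFW2} T. de Fernex, S.-H. Wang, \emph{Arcs on rational double points in arbitrary characteristic}, arXiv:2508.12423.

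\bibitem{Elk} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{Bob} J. Fern\'andez de Bobadilla, \emph{Nash problem for surface singularities is a topological problem}, Adv. Math. 230 (2012).

\bibitem{BP} J. Fern\'andez de Bobadilla, M. Pe Pereira, \emph{The Nash problem for surfaces}, Ann. of Math. 176 (2012).

\bibitem{GR} O. Gabber, L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{IK} S. Ishii, J. Koll\'ar, \emph{The Nash problem on arc families of singularities}, Duke Math. J. 120 (2003).

\bibitem{JK} J. M. Johnson, J. Koll\'ar, \emph{Arc spaces of cA-type singularities}, J. Singul. 7 (2013).

\bibitem{Kol} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. 62, Part 1 (1997).

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

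\bibitem{LJ} M. Lejeune-Jalabert, \emph{Arcs analytiques et r\'esolution minimale des singularit\'es des surfaces quasi-homog\`enes}, Lecture Notes in Math. 777, Springer, 1980.

\bibitem{Mou} H. Mourtada, \emph{Jet schemes of rational double point singularities}, in: Valuation theory in interaction, EMS, 2014.

\bibitem{MN} M. Musta\c{t}\u{a}, J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).

\bibitem{Nash} J. Nash, \emph{Arc structure of singularities}, Duke Math. J. 81 (1995).

\bibitem{Pe} M. Pe Pereira, \emph{Nash problem for quotient surface singularities}, J. London Math. Soc. 87 (2013); arXiv:1011.3792.

\bibitem{Ple} C. Pl\'enat, \emph{\`A propos du probl\`eme des arcs de Nash}, Ann. Inst. Fourier 55 (2005).

\bibitem{PS} C. Pl\'enat, M. Spivakovsky, \emph{The Nash problem of arcs and the rational double point $E_6$}, Kodai Math. J. 35 (2012).

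\bibitem{Reg} A. J. Reguera, \emph{A curve selection lemma in spaces of arcs and the image of the Nash map}, Compos. Math. 142 (2006).

\bibitem{Tem} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Springer, 2016.

\end{thebibliography}

\end{document}
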